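\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\maxcut}{\mathsf{maxcut}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\SpecIsing}{\mbox{\normalfont\textsc{SpectralIsing}}}
\newcommand{\BSpecIsing}{\mbox{\normalfont\textsc{BoundedSpectralIsing}}}

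\title{Sharp Thresholds for Ising Models\\ with Spectral Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
We study the partition function of $N$-spin Ising models whose interaction matrix has its spectrum in an interval of length $1+\eps$. Galanis, Kalavasis and Kandiros proved that it is NP-hard to approximate for every fixed $\eps>0$, and that for matrices with $d$ non-zero entries per row this holds once $\eps$ exceeds about $2/\sqrt d$. Galanis, \v{S}tefankovi\v{c} and Vigoda reached $\eps=N^{-1/2+\eta}$ using dense matrices. The sparse threshold and the best achievable approximation factor were left undetermined.

We determine both, the first asymptotically in $d$ and the second up to a constant in the exponent. For all small $\eps\geq N^{-1/2+\eta}$, it is NP-hard to approximate the partition function within a factor $\exp(c\eps^2N)$, even with only $(4+o(1))/\eps$ non-zero entries per row. A factor $\exp(4\eps^2N)$ is always achievable in randomized polynomial time, and Glauber dynamics mixes rapidly when rows have at most $(4-o(1))/\eps$ non-zero entries. Hence the computational threshold for $d$-sparse matrices is $1+(4+o(1))/d$. The reduction uses line graphs as gadgets. The mixing bound comes from an uncertainty inequality for the local fields, which these gadgets asymptotically saturate.
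\end{abstract}

\section{Introduction}

A symmetric matrix $J\in\R^{N\times N}$ defines the Ising distribution
\[
\mu_J(\sigma)=\frac1{Z_J}\exp\Big(\frac12\sigma^\top J\sigma\Big),\qquad \sigma\in\{-1,1\}^N,
\]
whose normalizing constant $Z_J$ is the \emph{partition function}. Adding a multiple of the identity to $J$ does not affect $\mu_J$ and multiplies $Z_J$ by a known factor. So the natural spectral parameter is
\[
\width(J):=\lambda_{\max}(J)-\lambda_{\min}(J).
\]

Width $1$ separates easy instances from hard ones. Below it, Glauber dynamics, which repeatedly resamples a random spin given the others, mixes rapidly \cite{BB,EKZ,AJKPV,CE}. Chen, Chen, Yin and Zhang \cite{CCYZ} extended polynomial mixing to width $1+O(N^{-1/2})$. Above it, Kunisky \cite{Kun} gave average-case evidence of hardness and conjectured $\NP$-hardness. Galanis, Kalavasis and Kandiros \cite{GKK} proved the conjecture: for every fixed $\eps>0$, it is $\NP$-hard to approximate $Z_J$ at width $1+\eps$ within a factor $2^{cN}$, for some $c=c(\eps)>0$.

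The strongest form of this theorem that we know is due to Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV}. They allow $\eps=N^{-1/2+\eta}$ for any fixed $\eta>0$ and rule out a factor $\exp(N^{c})$, where $c$ is about $\eta/3$ in their proof. Their instances contain cliques of size $N^{1-O(\eta)}$. They also observe that a factor $\exp(O(\eps N))=\exp(O(N^{1/2+\eta}))$ is achievable, which leaves a large gap. For the hard-core model on bounded-degree graphs, at relative distance $\eps$ above the uniqueness threshold, Ju, Liu and Yin \cite{JLY} recently showed that $\eps^2N$ is the exponential scale of Glauber mixing, and proved hardness of approximation on that scale.

Less is known when $J$ has at most $d$ non-zero entries per row. Hardness was shown in \cite{GKK} for $d\geq4$ and widths above
\begin{equation}\label{eq:old}
\tfrac12\ln\big(1+\tfrac2{d-3}\big)\big(d-1+2\sqrt{d-2}\big)=1+\frac{2+o(1)}{\sqrt d}.
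\end{equation}
On the algorithmic side, Anari, Koehler and Vuong \cite{AKV} go past width $1$ by exploiting the diagonal that $J$ acquires when it is shifted to be positive semidefinite. Guo, Spielman and Zhang \cite{GSZ} prove rapid mixing for zero-diagonal $J$ whenever the entrywise hyperbolic tangent of $J$ has largest eigenvalue below $1$. As a guarantee for all $d$-sparse matrices of a given width, the latter criterion stops by $1+1/d+O(d^{-2})$, since it fails for the clique $K_{d+1}$ with weights $\operatorname{artanh}(1/d)$. Thus even the order of the sparse threshold's distance from $1$ was unknown.

\paragraph{Our results.} We strengthen the hardness theorems of \cite{GKK,GSV} in the approximation factor and in the sparsity at once, and we show that both improvements are best possible. We use the problems introduced in \cite{GKK}, with rational inputs.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{%
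\emph{Problem:} $\SpecIsing(\gamma)$\\
\emph{Input:} A symmetric $N\times N$ matrix $J$ with $\width(J)<\gamma$.\\
\emph{Output:} $Z_J$.}}
\medskip

\begin{theorem}\label{thm:hard}
For every $\delta>0$ there are $\eps_0,c>0$ with the following property. Fix $\eta>0$, and let $\eps=\eps(N)$ be rational, computable in time $\mathrm{poly}(N)$, and such that $N^{-1/2+\eta}\leq\eps\leq\eps_0$ for all large $N$. Then it is $\NP$-hard to approximate $\SpecIsing(1+\eps)$ within a factor $\exp(c\eps^2N)$, even when $J$ has zero diagonal and at most $(4+\delta)/\eps$ non-zero entries per row.
\end{theorem}

Since the problem only gets harder as $\gamma$ grows, the factor $\exp(c\eps^2N)$ is also hard for $\eps_0<\eps\leq1$, after decreasing $c$. The next result shows that this factor is optimal up to the value of $c$.

\begin{theorem}\label{thm:factor}
There is a randomized polynomial-time algorithm that, given $\eps\in[N^{-1/2},1]$ and an instance $J$ of $\SpecIsing(1+\eps)$, approximates $Z_J$ within a factor $\exp(4\eps^2N)$ with probability at least $3/4$.
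\end{theorem}

So, unless $\NP=\RP$, the best constant $c(\eps)$ in the theorem of \cite{GKK} has order $\eps^2$ as $\eps\to0$, and the best factor in the setting of \cite{GSV} is $\exp(\Theta(N^{2\eta}))$. We now turn to sparsity.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{%
\emph{Problem:} $\BSpecIsing(d,\gamma)$\\
\emph{Input:} A symmetric $N\times N$ matrix $J$ with $\width(J)<\gamma$ and at most $d$ non-zeros per row.\\
\emph{Output:} $Z_J$.}}
\medskip

\begin{theorem}\label{thm:mix}
For every $\delta\in(0,4)$ there is $d_0$ such that the following holds for all $d\geq d_0$. If $J$ has at most $d$ non-zero entries per row and $\width(J)\leq1+(4-\delta)/d$, then Glauber dynamics for $\mu_J$ has relaxation time at most $(1+4d/\delta)N$. The same holds under arbitrary external fields.
\end{theorem}

Here $d$ may grow with $N$. For fixed $d$, the mixing time is $O(N\log N)$; see Remark~\ref{rem:nlogn}. Theorems~\ref{thm:hard} and~\ref{thm:mix} together locate the sparse threshold at $1+(4+o(1))/d$.

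\begin{corollary}\label{cor:threshold}
For every $\delta\in(0,4)$ there is $c>0$ such that the following hold for all sufficiently large $d$.
\begin{enumerate}
\item If $\gamma\leq1+(4-\delta)/d$, then $\BSpecIsing(d,\gamma)$ has an FPRAS, and its instances can be approximately sampled in polynomial time.
\item If $\gamma\geq1+(4+\delta)/d$, then $\BSpecIsing(d,\gamma)$ is $\NP$-hard to approximate within a factor $\exp(cN/d^2)$, and there is no polynomial-time approximate sampler unless $\NP=\RP$.
\end{enumerate}
\end{corollary}

\paragraph{Techniques.} The reduction follows the scheme of \cite{Sly,SS,GKK}. Each vertex of a \textsc{MaxCut} instance becomes a ferromagnetic gadget with two phases, and each edge becomes a weak antiferromagnetic matching. The term $2/\sqrt d$ in \eqref{eq:old} is the price of the least eigenvalue of a random regular gadget, which is about $-2\sqrt d$. We use line graphs instead, whose least eigenvalue is at least $-2$.

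The constant $4$ has the following heuristic explanation. Shift $J$ to be positive semidefinite and write $\mu_J$ as a mixture of product measures with random fields $\phi_i$. In a Gaussian approximation, $\phi_i$ has variance $(J(I-J)^{-1})_{ii}$, and these fluctuations raise the critical width by about that amount. This is the Onsager correction of mean-field theory \cite{TAP}. Since
\begin{equation}\label{eq:four}
y(1-y)\leq\tfrac14,
\end{equation}
the variance is at least $4(J^2)_{ii}$. In a homogeneous $d$-sparse model with an eigenvalue near $1$, we have $(J^2)_{ii}\gtrsim1/d$. Equality requires almost all non-zero eigenvalues of $J$ to be near $1/2$, and our line graphs have this property.

To obtain the factor $\exp(c\eps^2N)$, the gadget must have only $O(\eps^{-2})$ spins, so it lies inside its own critical window. As in \cite{GSV}, we do not ask for terminals that are independent given the phase. We match all spins of adjacent gadgets and bound an exponential moment of their overlap. The bound comes from a quartic limit law, of the kind known for the Curie--Weiss model \cite{EN}, with the Onsager correction appearing as a shift of the quadratic term.

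Both algorithms use the continuous law of the fields, as in Bauerschmidt and Bodineau \cite{BB}. This law is log-concave up to width $1$. For Theorem~\ref{thm:factor}, we observe that at width $1+\eps$ its potential is within $3\eps^2N$ of a convex function. For Theorem~\ref{thm:mix}, we start from the integrated Bochner formula \cite{BGL} and keep the second-derivative term that the usual convexity argument discards. An inequality of Cram\'er--Rao type shows that a slowly varying test function cannot concentrate where $\phi_i$ is very small. This turns \eqref{eq:four} into a rigorous gain. The idea that noise in the fields helps mixing is already present in \cite{AKV}, through the entry $J_{ii}$; the sharp constant requires fluctuations beyond that term.

\paragraph{Outline and Discussion.} Section~\ref{sec:gadget} analyses the gadget, and Section~\ref{sec:proofs} proves the three theorems and the corollary. Two auxiliary lemmas are proved in the appendices.

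Corollary~\ref{cor:threshold} is asymptotic in $d$. We do not improve on \eqref{eq:old} for small degrees, and the exact threshold for any given $d\geq3$ remains open. It would be interesting to know whether line graphs are exactly extremal for some $d$.

\section{The Gadget of Theorem~\ref{thm:hard}}\label{sec:gadget}

We first recall the Hubbard--Stratonovich transform, which is used throughout. Let $J\succeq0$ be $N\times N$, let $h\in\R^N$, and let $\mu_{J,h}(\sigma)\propto\exp(\frac12\sigma^\top J\sigma+\langle h,\sigma\rangle)$. Consider the pair $(\sigma,x)\in\{-1,1\}^N\times\R^N$ with density proportional to
\[
\exp\big(-\tfrac12|x|^2+\langle\sigma,\phi\rangle\big),\qquad\text{where }\phi:=J^{1/2}x+h.
\]
Integrating out $x$ shows that $\sigma\sim\mu_{J,h}$. Given $x$, the spins are independent, with means $t_i:=\tanh\phi_i$ and variances $v_i:=1-t_i^2$. The law $\nu$ of $x$ has density proportional to $e^{-U}$, where
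\begin{equation}\label{eq:U}
U(x):=\tfrac12|x|^2-\sum_i\ln\cosh\phi_i.
\end{equation}
For $h=0$, we have $Z_J=2^N(2\pi)^{-N/2}\int e^{-U(x)}\,dx$.

The gadget depends on a real $a>2$, an integer $K\geq1$ and an even integer $k\geq2$. Let $G$ be the graph obtained from a cycle of length $4K$ by replacing each vertex with $k/2$ independent vertices and each edge with a complete bipartite graph. It is $k$-regular and edge-transitive, with $2Kk$ vertices and
\[
n:=Kk^2
\]
edges. The spins of the gadget sit on the edges of $G$. With $B$ the vertex--edge incidence matrix of $G$, the interaction matrix is
\[
W:=\frac{\beta}{2k}B^\top B,\qquad\text{where }\beta:=1+\frac ak.
\]
Let $(\sigma,x)$ be the pair above for the matrix $W$ and $h=0$. The \emph{phase} of the gadget is $Y:=\operatorname{sign}\langle\one,x\rangle$, which is almost surely $\pm1$. The following lemma says that the overlap of two independent gadgets is essentially determined by their phases.

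\begin{lemma}\label{lem:gadget}
Let $a>2$, $\theta>0$ and $q:=3(a-2)$. For every sufficiently large $K$ there is $k_0$ such that the following hold for all even $k\geq k_0$.
\begin{enumerate}
\item The matrix $W$ has all diagonal entries equal to $\beta/k$, has $2k-2$ non-zero off-diagonal entries per row, and has its spectrum in $[0,\beta]$.
\item The pairs $(\sigma,Y)$ and $(-\sigma,-Y)$ have the same law.
\item If $(\sigma',Y')$ is an independent copy of $(\sigma,Y)$, then
\[
\E\exp\Big(\theta\,\Big|\tfrac1k\langle\sigma,\sigma'\rangle-qKYY'\Big|\Big)\leq\exp(13\theta^2K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $B^\top B-2I$ is the adjacency matrix of the line graph of $G$, which is $(2k-2)$-regular. Also $BB^\top=kI+A_G$. The eigenvalues of $A_G$ are $k\cos(\pi j/2K)$ for $0\leq j<4K$, together with $2Kk-4K$ zeros. So the spectrum of $W$ consists of
\begin{equation}\label{eq:spec}
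\beta\cos^2(\pi j/4K)\ \ (0\leq j<4K),\qquad \beta/2\ \text{ a further $2Kk-4K$ times},\qquad\text{and zeros.}
\end{equation}
The eigenvalue $\beta$ is simple, with eigenvector $\one$. This gives Item 1. Item 2 follows from the symmetry $(\sigma,x)\mapsto(-\sigma,-x)$.

We prove Item 3 by letting $k\to\infty$ with $K$ fixed, and choosing $K$ at the end. Until the last step, implicit constants may depend on $a,\theta,K$.

\medskip\noindent\emph{Step 1: separating the top eigenvector.} Write $x=x_0\one/\sqrt n+x^\perp$ with $x^\perp\perp\one$, and set
\[
s:=\sqrt{\beta k/n}\;x_0,\qquad \xi:=\sqrt k\,W^{1/2}x^\perp.
\]
Then $Y=\operatorname{sign}(s)$, $\xi\perp\one$ and $\phi=(s\one+\xi)/\sqrt k$. Let $\psi(z):=z^2/2-\ln\cosh z$. We have
\[
U(x)=-\frac{aK}{2\beta}s^2+\frac12(x^\perp)^\top(I-W)x^\perp+\sum_e\psi(\phi_e).
\]
By \eqref{eq:spec}, for large $k$ the eigenvalues of $I-W$ on $\one^\perp$ are bounded below by a positive constant. Let $P_k$ be the centred Gaussian measure whose covariance $\Sigma$ equals $kW(I-W)^{-1}$ on $\one^\perp$ and vanishes on $\one$. With respect to $ds\otimes P_k$, the law of $(s,\xi)$ has density proportional to
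\[
p_k(s,\xi):=\exp\Big(\frac{aK}{2\beta}s^2-\sum_e\psi\Big(\frac{s+\xi_e}{\sqrt k}\Big)\Big).
\]
From \eqref{eq:spec} we get $\tr\Sigma=k\big((2Kk-4K)\frac{\beta}{2-\beta}+O(1)\big)=(2+o(1))n$. The diagonal of $\Sigma$ is constant by edge-transitivity. Hence
\begin{equation}\label{eq:Sigma}
\Sigma_{ee}=2+o(1),\qquad\|\Sigma\|=O(k),\qquad\tr\Sigma^2\leq\|\Sigma\|\tr\Sigma=O(k^3).
\end{equation}

\medskip\noindent\emph{Step 2: the limit of the density.} Fix $s$ and let $\xi\sim P_k$. By \eqref{eq:Sigma}, the average $\frac1n\sum_e(s+\xi_e)^4$ has mean $s^4+12s^2+12+o(1)$. By the Gaussian Poincar\'e inequality, its variance is at most
\[
\|\Sigma\|\cdot\frac{16}{n^2}\sum_e\E(s+\xi_e)^6=O(k/n)=o(1).
\]
We have $|\psi(z)-z^4/12|=O(z^6)$ uniformly on $\R$, and $\E\sum_e(s+\xi_e)^6/k^3=O(1/k)$. As $n/k^2=K$, it follows that, in $P_k$-probability,
\begin{equation}\label{eq:limit}
p_k(s,\xi)\longrightarrow\exp\Big(\frac{aK}2s^2-\frac K{12}(s^4+12s^2+12)\Big)=C_0\exp\Big(-\frac K{12}(s^2-q)^2\Big),
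\end{equation}
where $C_0>0$ does not depend on $s$. Let $\rho$ be the probability measure on $\R$ with density proportional to the right-hand side.

We also need a uniform bound. The function $\psi$ is convex because $\psi''=\tanh^2$, and $\psi(z)\geq c_0\min(z^4,z^2)$ for an absolute constant $c_0>0$. Since $\xi\perp\one$, Jensen's inequality gives
\[
\sum_e\psi\Big(\frac{s+\xi_e}{\sqrt k}\Big)\geq n\,\psi\Big(\frac s{\sqrt k}\Big)\geq c_0K\min(s^4,ks^2).
\]
So for every $\lambda>0$ there is $C_\lambda$ such that, for all large $k$,
\begin{equation}\label{eq:dom}
p_k(s,\xi)\leq C_\lambda e^{-\lambda s^2}\qquad\text{for all $s\in\R$ and $\xi\perp\one$.}
\end{equation}

\medskip\noindent\emph{Step 3: the overlap of the conditional means.} Primes refer to the independent copy. Let $X:=\frac1k\langle t,t'\rangle$. We claim that
\begin{equation}\label{eq:overlap}
\lim_{k\to\infty}\E\exp\big(\theta|X-qKYY'|\big)=\E_{s,s'\sim\rho}\exp\Big(\theta K\big||ss'|-q\big|\Big).
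\end{equation}
The expectation on the left equals
\begin{equation}\label{eq:ratio}
\frac{\iint\E_{P_k\otimes P_k}\big[p_k(s,\xi)\,p_k(s',\xi')\,e^{\theta|X-qKYY'|}\big]\,ds\,ds'}{\big(\int\E_{P_k}[p_k(s,\xi)]\,ds\big)^2}.
\end{equation}
Fix $s,s'\neq0$ and let $\xi,\xi'\sim P_k$ be independent. We have $\frac1k\langle\phi,\phi'\rangle=Kss'+\langle\xi,\xi'\rangle/k^2$, and the last term has second moment $\tr\Sigma^2/k^4=O(1/k)$. Since $|\tanh z\tanh z'-zz'|\leq z^4+z'^4$, we also have $\E|X-\frac1k\langle\phi,\phi'\rangle|=O(n/k^3)=O(1/k)$. Thus $X\to Kss'$ in probability. Note that $|ss'-qYY'|=||ss'|-q|$.

To pass to the limit in \eqref{eq:ratio}, observe that
\[
|X|\leq\frac{|\phi|^2+|\phi'|^2}{2k}=\frac K2(s^2+s'^2)+\frac{|\xi|^2+|\xi'|^2}{2k^2}.
\]
By \eqref{eq:Sigma}, for large $k$,
\[
\E_{P_k}e^{\theta|\xi|^2/k^2}=\det(I-2\theta\Sigma/k^2)^{-1/2}\leq\exp(2\theta\tr\Sigma/k^2)=O(1).
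\]
Together with \eqref{eq:dom} for $\lambda=1+\theta K/2$, this shows that the random variable in the numerator of \eqref{eq:ratio} has $L^2(P_k\otimes P_k)$-norm $O(e^{-s^2-s'^2})$, uniformly in $k,s,s'$. For fixed $s,s'$, it converges in probability to a constant and is bounded in $L^2$, so its expectation converges to that constant. Dominated convergence then applies to the integral over $s,s'$. The denominator is treated in the same way, using \eqref{eq:limit} and \eqref{eq:dom}. This proves \eqref{eq:overlap}.

\medskip\noindent\emph{Step 4: choosing $K$.} Given $x,x'$, the products $\sigma_e\sigma'_e$ are independent signs with means $t_et'_e$. Hoeffding's lemma gives
\begin{equation}\label{eq:hoeff}
\E\Big[\exp\Big(\theta\big|\tfrac1k\langle\sigma,\sigma'\rangle-X\big|\Big)\,\Big|\,x,x'\Big]\leq2\exp\Big(\frac{\theta^2n}{2k^2}\Big)=2e^{\theta^2K/2}.
\end{equation}
Since $|ss'|$ lies between $s^2$ and $s'^2$, we have $||ss'|-q|\leq|s^2-q|+|s'^2-q|$. Using $\theta|u|\leq6\theta^2+u^2/24$,
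\[
\E_{s\sim\rho}e^{\theta K|s^2-q|}\leq e^{6\theta^2K}\,\frac{\int e^{-K(s^2-q)^2/24}\,ds}{\int e^{-K(s^2-q)^2/12}\,ds}\leq C\sqrt K\,e^{6\theta^2K},
\]
where $C$ depends only on $q$. For the last inequality, replace $K$ by $1$ in the numerator and restrict the denominator to $[\sqrt q,\sqrt q+K^{-1/2}]$. By \eqref{eq:overlap} and \eqref{eq:hoeff}, the expectation in Item 3 has limit superior at most $2C^2Ke^{12.5\,\theta^2K}$ as $k\to\infty$. For all large $K$, this is strictly less than $e^{13\theta^2K}$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:hard}}

We reduce from \textsc{MaxCut} on $3$-regular graphs. There is an absolute constant $\zeta>0$ such that it is $\NP$-hard to estimate $\maxcut(H)$ within an additive $\zeta m$ for $3$-regular graphs $H$ on $m$ vertices \cite{AK,BK}.

Decreasing $\delta$ strengthens the theorem, so assume that $\delta\leq1$ is rational. Set $a:=2+\delta/4$ and $q:=3(a-2)$, and fix a rational $\theta$ with
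\[
0<\theta\leq\min\{\delta/48,\ \zeta q/100\}.
\]
Apply Lemma~\ref{lem:gadget} with $5\theta$ in place of $\theta$ to obtain $K\geq\theta^{-2}$ and $k_0$. Set
\[
\eps_0:=\min\{\delta/25,\ 1/k_0\},\qquad c:=\theta^2/36.
\]
All of these constants depend only on $\delta$. For $\eps\leq\eps_0$, let $k$ be the largest even integer with $2k+1\leq(4+\delta)/\eps$. Then $2k>(4+\delta-5\eps)/\eps$, and so
\begin{equation}\label{eq:k}
k_0\leq2/\eps\leq k\leq3/\eps.
\end{equation}

Let $W_0:=W-(\beta/k)I$ be the gadget matrix with its diagonal removed, so that $\mu_{W_0}=\mu_W$. For a $3$-regular graph $H=(V_H,E_H)$ on $m$ vertices, with adjacency matrix $A_H$, define
\[
\widehat J_H:=I_m\otimes W_0,\qquad J_H:=I_m\otimes W_0-\frac\theta k\,A_H\otimes I_n.
\]
Thus $\widehat J_H$ has one gadget for each vertex of $H$, and $J_H$ adds a perfect matching of weight $-\theta/k$ for each edge.

\begin{claim}\label{claim:valid}
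Both $J_H$ and $\widehat J_H$ have zero diagonal, at most $(4+\delta)/\eps$ non-zero entries per row, and width less than $1+\eps$.
\end{claim}

\begin{proof}
By Item 1 of Lemma~\ref{lem:gadget}, each row has at most $(2k-2)+3=2k+1$ non-zero entries, all off the diagonal. Since $\|A_H\|\leq3$, both widths are at most
\[
\beta+\frac{6\theta}k=1+\frac{2a+12\theta}{2k}\leq1+\frac{4+3\delta/4}{4+\delta-5\eps}\,\eps<1+\eps.\qedhere
\]
\end{proof}

The ratio of the two partition functions encodes the maximum cut. The following estimate is proved in Appendix~\ref{app:estimate}.

\begin{lemma}\label{lem:estimate}
For every $3$-regular graph $H$ on $m$ vertices,
\[
\Big|\ln\frac{Z_{J_H}}{Z_{\widehat J_H}}-\theta qK\big(2\,\maxcut(H)-|E_H|\big)\Big|\leq99\,\theta^2Km.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $H_0$ be a $3$-regular graph on $m_0$ vertices, with $m_0$ large. Put $N:=(9Km_0)^{\lceil1/(2\eta)\rceil}$ and $\eps:=\eps(N)$, and choose $k$ as above. By \eqref{eq:k},
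\[
\frac Nn=\frac N{Kk^2}\geq\frac{\eps^2N}{9K}\geq\frac{N^{2\eta}}{9K}\geq m_0.
\]
Let $H$ consist of $\ell:=\lfloor N/(m_0n)\rfloor\geq1$ disjoint copies of $H_0$, and let $m:=\ell m_0$. Then $mn\leq N\leq2mn$.

Pad $J_H$ and $\widehat J_H$ with zero rows and columns to dimension $N$. This leaves the ratio of their partition functions unchanged. It also preserves the widths, because a matrix of trace zero has $\lambda_{\min}\leq0\leq\lambda_{\max}$. By Claim~\ref{claim:valid}, both padded matrices are valid instances, and they can be constructed in time polynomial in $m_0$.

Query the approximation oracle on both. Each answer gives the logarithm of the partition function with error at most
\[
c\eps^2N\leq2c\eps^2mKk^2\leq18cKm=\theta^2Km/2.
\]
By Lemma~\ref{lem:estimate}, we obtain $2\theta qK\,\maxcut(H)$ with error at most $100\,\theta^2Km$. Since $\maxcut(H)=\ell\,\maxcut(H_0)$, this estimates $\maxcut(H_0)$ within $50\,\theta m_0/q\leq\zeta m_0/2$, which is an $\NP$-hard task.
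\end{proof}

\subsection{Proof of Theorem~\ref{thm:factor}}

We use the following result of Ge, Lee and Lu \cite{GLL}. Suppose $f:\R^N\to\R$ is $\alpha$-strongly convex, has a $1$-Lipschitz gradient, and is minimized at $0$. Then $\int e^{-f}$ can be estimated within a factor $2$, with probability at least $3/4$, using $\mathrm{poly}(N,1/\alpha)$ time and evaluations of $f$ and $\nabla f$. As usual, real numbers are computed to polynomially many bits.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
After adding a rational multiple of the identity, we may assume that $0\preceq J\preceq(1+3\eps/2)I$. Let $\tau:=1+2\eps$ and $\omega(z):=z^2/(2\tau)-\ln\cosh z$. For $h=0$, the potential \eqref{eq:U} is
\[
U(x)=\tfrac12x^\top(I-J/\tau)x+\sum_i\omega(\phi_i).
\]
The function $\omega$ is even. Its derivative $z/\tau-\tanh z$ is convex on $[0,\infty)$ and has a unique positive zero $z_*$. So $\omega$ decreases on $[0,z_*]$, and it is increasing and convex on $[z_*,\infty)$. Therefore
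\[
\widetilde\omega(z):=\omega(\max\{|z|,z_*\})
\]
is convex, has a $(1/\tau)$-Lipschitz derivative, and satisfies $0\leq\omega-\widetilde\omega\leq-\omega(z_*)$.

To bound $-\omega(z_*)$, recall that $\ln\cosh z=\max_{|y|\leq1}(zy-\mathcal I(y))$, where
\[
\mathcal I(y)=\sum_{j\geq1}\frac{y^{2j}}{2j(2j-1)}\geq\frac{y^2}2+\frac{y^4}{12}.
\]
Maximizing over $z$ first gives
\[
-\omega(z_*)=\max_{|y|\leq1}\Big(\frac{\tau y^2}2-\mathcal I(y)\Big)\leq\max_y\Big(\eps y^2-\frac{y^4}{12}\Big)=3\eps^2.
\]

Let $\widetilde U$ be obtained from $U$ by replacing $\omega$ with $\widetilde\omega$. Then $0\leq U-\widetilde U\leq3\eps^2N$. The function $\widetilde U$ is even, has a $1$-Lipschitz gradient, and is strongly convex with parameter $1-(1+3\eps/2)/\tau\geq\eps/6$. So we can estimate $\int e^{-\widetilde U}$ within a factor $2$ in polynomial time. This yields $Z_J$ within a factor $2e^{3\eps^2N}$, which is at most $e^{4\eps^2N}$ because $\eps^2N\geq1$.
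\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}

Let $0\preceq J\preceq2I$ and $h\in\R^N$. We use the notation $\nu,U,t_i,v_i$ from Section~\ref{sec:gadget}. In this subsection, $\E$ denotes expectation under $\nu$, and $\|\cdot\|_\nu$ is the $L^2(\nu)$ norm of a scalar or vector function. Put $b_i:=J^{1/2}e_i$. Then $\langle b_i,b_j\rangle=J_{ij}$ and
\begin{equation}\label{eq:hess}
\nabla t_i=v_ib_i,\qquad\nabla^2U=I-\sum_jv_jb_jb_j^\top.
\end{equation}
We say that $\nu$ has \emph{gap} $\lambda>0$ if $\lambda\Var_\nu(f)\leq\|\nabla f\|_\nu^2$ for all smooth $f$. A gap for $\nu$ transfers to Glauber dynamics by the argument of \cite{BB}, which we include in Appendix~\ref{app:transfer}.

\begin{lemma}\label{lem:transfer}
If $\nu$ has gap $\lambda$, then Glauber dynamics for $\mu_{J,h}$ has relaxation time at most $(1+2/\lambda)N$, and $\|\Cov(\mu_{J,h})\|\leq1+2/\lambda$.
\end{lemma}

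The next lemma is the uncertainty inequality, and is the source of the constant $4$.

\begin{lemma}\label{lem:uncertainty}
Let $0<\kappa\leq1/18$, $i\in[N]$ and $g\in C_c^\infty(\R^N)$. Suppose that $\E[t_i^2g^2+\frac12|\nabla g|^2]<\kappa^2\E[g^2]$. Then
\[
\E[t_i^2g^2]\geq4(1-18\kappa)\sum_jJ_{ij}^2\E[v_jg^2].
\]
\end{lemma}

\begin{proof}
Normalize so that $\E[g^2]=1$, and let $T:=\E[t_i^2g^2]$. Then $T<\kappa^2$ and $\|\nabla g\|_\nu^2<2\kappa^2$. Define
\[
M:=\sum_j\E[v_jg^2]\,b_jb_j^\top,\qquad u:=Mb_i,\qquad p:=\langle b_i,u\rangle=\sum_jJ_{ij}^2\E[v_jg^2].
\]
We may assume $p>0$. Since $0\preceq M\preceq J\preceq2I$, inequality \eqref{eq:four} gives
\begin{equation}\label{eq:u}
|u|^2=b_i^\top M^2b_i\leq2p,\qquad u^\top(I-M)u=b_i^\top M^2(I-M)b_i\leq p/4.
\end{equation}

Write $\partial:=\langle u,\nabla\rangle$ and $\partial^*g:=g\,\partial U-\partial g$. Integration by parts reads $\E[\partial f]=\E[f\,\partial U]$ for $f\in C_c^\infty$. Taking $f=g^2\,\partial U$ gives $\E[g^2(\partial U)^2]=\E[g^2\,\partial^2U]+2\E[g\,\partial g\,\partial U]$. Hence, by \eqref{eq:hess},
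\[
\|\partial^*g\|_\nu^2=\E[g^2\,\partial^2U]+\|\partial g\|_\nu^2=u^\top(I-M)u+\|\partial g\|_\nu^2.
\]
By \eqref{eq:u}, we get $\|\partial g\|_\nu\leq2\kappa\sqrt p$ and $\|\partial^*g\|_\nu\leq(\frac12+2\kappa)\sqrt p$.

Now take $f=t_ig^2$, and note that $\partial t_i=p\,v_i$. By Cauchy--Schwarz,
\[
p(1-T)=\E[g^2\,\partial t_i]=\E\big[t_ig\,(\partial^*g-\partial g)\big]\leq\sqrt T\,\big(\tfrac12+4\kappa\big)\sqrt p.
\]
Therefore $T\geq4p\,(1-\kappa^2)^2/(1+8\kappa)^2\geq4p\,(1-18\kappa)$.
\end{proof}

We combine this with the integrated Bochner criterion \cite[Proposition 4.8.3]{BGL}: the measure $\nu$ has gap $\lambda$ provided that, for all $f\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:bochner}
\E\big[\|\nabla^2f\|_{\mathrm F}^2+\nabla f^\top(\nabla^2U)\nabla f\big]\geq\lambda\|\nabla f\|_\nu^2.
\end{equation}
Here $\|\cdot\|_{\mathrm F}$ is the Frobenius norm.

\begin{lemma}\label{lem:gap}
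Suppose that $0\preceq J\preceq(1+\eps)I$ with $\eps\geq0$, and that $J$ has at most $D$ non-zero entries per row. If
\[
\lambda:=\frac4D\big(1-28D^{-1/4}\big)-\eps>0,
\]
then $\nu$ has gap $\lambda$ for every $h\in\R^N$.
\end{lemma}

\begin{proof}
Let $\kappa:=D^{-1/4}$. The hypothesis gives $\kappa<1/28$ and $\eps<4/D<1$. Fix $f\in C_c^\infty$ with $\|\nabla f\|_\nu=1$, and define
\[
F:=J^{1/2}\nabla f,\qquad Q_i:=\E\big[t_i^2F_i^2+\tfrac12|\nabla F_i|^2\big],\qquad Q:=\sum_iQ_i.
\]
We have $\sum_i|\nabla F_i|^2=\|(\nabla^2f)J^{1/2}\|_{\mathrm F}^2\leq2\|\nabla^2f\|_{\mathrm F}^2$. By \eqref{eq:hess}, $\nabla f^\top(\nabla^2U)\nabla f=|\nabla f|^2-|F|^2+\sum_it_i^2F_i^2$. So the left-hand side of \eqref{eq:bochner} is at least
\[
R:=1-\|F\|_\nu^2+Q,
\]
and it suffices to show $R\geq\lambda$. We may assume that $R\leq4/D$. Since $\|F\|_\nu^2\leq1+\eps$, we have $R\geq Q-\eps$. We will bound $Q$ by estimating $\|V^{1/2}JF\|_\nu$ from both sides, where $V:=\operatorname{diag}(v_1,\dots,v_N)\preceq I$.

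\medskip\noindent\emph{Lower bound.} First,
\[
\|V^{1/2}F\|_\nu^2=\|F\|_\nu^2-\sum_i\E[t_i^2F_i^2]\geq\|F\|_\nu^2-Q=1-R\geq1-4/D.
\]
Second, $y(1-y)^2\leq1-y+3\eps$ for all $y\in[0,1+\eps]$, so
\[
\|(I-J)F\|_\nu^2=\E\big[\nabla f^\top J(I-J)^2\nabla f\big]\leq1-\|F\|_\nu^2+3\eps\leq R+3\eps\leq16/D.
\]
By the triangle inequality,
\begin{equation}\label{eq:lower}
\|V^{1/2}JF\|_\nu\geq1-4\kappa^4-4\kappa^2\geq1-\kappa.
\end{equation}

\medskip\noindent\emph{Upper bound.} Let $S:=\{i:Q_i<\kappa^2\E[F_i^2]\}$. Write $F=F'+F''$, where $F'$ retains the coordinates in $S$ and $F''$ retains the others. By the definition of $S$,
\[
\|V^{1/2}JF''\|_\nu\leq2\|F''\|_\nu\leq2\sqrt Q/\kappa=2\kappa\sqrt{DQ}.
\]
For $F'$, apply Cauchy--Schwarz to the at most $D$ non-zero terms in each row of $J$, and then Lemma~\ref{lem:uncertainty} with $g=F_i$ for each $i\in S$:
\[
\|V^{1/2}JF'\|_\nu^2=\sum_j\E\Big[v_j\Big(\sum_{i\in S}J_{ij}F_i\Big)^2\Big]\leq D\sum_{i\in S}\sum_jJ_{ij}^2\E[v_jF_i^2]\leq\frac{DQ}{4(1-18\kappa)}.
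\]
Adding the two estimates gives
\begin{equation}\label{eq:upper}
\|V^{1/2}JF\|_\nu\leq\frac{\sqrt{DQ}}2\cdot\frac{1+4\kappa}{\sqrt{1-18\kappa}}.
\end{equation}

From \eqref{eq:lower} and \eqref{eq:upper},
\[
\frac{DQ}4\geq\frac{(1-18\kappa)(1-\kappa)^2}{(1+4\kappa)^2}\geq1-28\kappa.
\]
Hence $R\geq Q-\eps\geq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Replace $J$ by $J-\lambda_{\min}(J)I$, which does not change the distribution. The new matrix satisfies the assumptions of Lemma~\ref{lem:gap} with $D=d+1$ and $\eps=(4-\delta)/d$. For all large $d$,
\[
\lambda=\frac4{d+1}\big(1-28(d+1)^{-1/4}\big)-\frac{4-\delta}d\geq\frac\delta{2d}.
\]
Lemma~\ref{lem:transfer} now gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
When $\width(J)\leq2$, every configuration has probability at least $e^{-2N}$ under $\mu_J$. So Theorem~\ref{thm:mix} gives mixing time $O(dN^2/\delta)$, and hence the sampler in Item 1. The hardness of approximation in Item 2 is Theorem~\ref{thm:hard} with the constant $\eps=(4+\delta)/d$, where we may take $\delta$ rational.

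The remaining assertions follow because a sampler yields an FPRAS by the usual annealing. The class of instances is closed under $J\mapsto rJ$ for $r\in[0,1]$, and
\[
Z_J=2^N\prod_{j=0}^{N-1}\E_{\sigma\sim\mu_{jJ/N}}\exp\Big(\frac{\sigma^\top J\sigma}{2N}\Big).
\]
Each random variable here varies by a factor of at most $e^{\gamma/2}$, so polynomially many samples suffice.
\end{proof}

\begin{remark}\label{rem:nlogn}
Chen and Eldan \cite{CE} show that if $J\succeq0$ and $\|\Cov(\mu_{rJ,h})\|\leq\alpha$ for all $r\in[0,1]$ and all $h$, then Glauber dynamics for $\mu_J$ has modified log-Sobolev constant $\Omega(e^{-\alpha\|J\|}/N)$. In the setting of Theorem~\ref{thm:mix}, Lemmas~\ref{lem:transfer} and~\ref{lem:gap} supply this hypothesis with $\alpha=1+4d/\delta$. For fixed $d$, the mixing time is therefore $O(N\log N)$.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:estimate}}\label{app:estimate}

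\begin{proof}
Let $(\sigma_u,Y_u)$, for $u\in V_H$, be independent copies of the gadget's configuration and phase. For an edge $uw\in E_H$, put
\[
\Delta_{uw}:=\tfrac1k\langle\sigma_u,\sigma_w\rangle-qKY_uY_w.
\]
We applied Lemma~\ref{lem:gadget} with parameter $5\theta$, so
\begin{equation}\label{eq:mgf}
\E e^{5\theta|\Delta_{uw}|}\leq e^{325\,\theta^2K}.
\end{equation}
Let $\mathsf{cut}(Y)$ be the number of edges of $H$ whose endpoints have different phases. Since $-\sum_{uw\in E_H}Y_uY_w=2\,\mathsf{cut}(Y)-|E_H|$,
\begin{align}
\frac{Z_{J_H}}{Z_{\widehat J_H}}&=\E\exp\Big(-\frac\theta k\sum_{uw\in E_H}\langle\sigma_u,\sigma_w\rangle\Big)\nonumber\\
&=\E\exp\Big(\theta qK\big(2\,\mathsf{cut}(Y)-|E_H|\big)-\theta\sum_{uw\in E_H}\Delta_{uw}\Big).\label{eq:Zratio}
\end{align}
Write $\Phi:=\theta qK(2\,\maxcut(H)-|E_H|)$.

For the upper bound, greedily partition $E_H$ into five matchings $M_1,\dots,M_5$. Within a matching, the variables $\Delta_{uw}$ are independent. By H\"older's inequality and \eqref{eq:mgf}, the expression \eqref{eq:Zratio} is at most
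\[
e^\Phi\prod_{j=1}^5\Big(\E\exp\Big(5\theta\sum_{uw\in M_j}|\Delta_{uw}|\Big)\Big)^{1/5}\leq\exp\big(\Phi+65\,\theta^2K|E_H|\big).
\]

For the lower bound, fix $y\in\{-1,1\}^{V_H}$ with $\mathsf{cut}(y)=\maxcut(H)$. By Item 2 of Lemma~\ref{lem:gadget}, the event $Y=y$ has probability $2^{-m}$. Negating the configuration and phase of any one gadget preserves the joint law and every $|\Delta_{uw}|$, so $|\Delta_{uw}|$ is independent of $Y$. By Jensen's inequality and \eqref{eq:mgf},
\[
\theta\E\big[|\Delta_{uw}|\ \big|\ Y=y\big]=\theta\E|\Delta_{uw}|\leq65\,\theta^2K.
\]
Restricting \eqref{eq:Zratio} to the event $Y=y$ and applying Jensen's inequality once more gives the lower bound $2^{-m}\exp(\Phi-65\,\theta^2K|E_H|)$.

Finally, $|E_H|=3m/2$ and $\theta^2K\geq1$, so $65\,\theta^2K|E_H|+m\ln2\leq99\,\theta^2Km$.
\end{proof}

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

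\begin{proof}
All expectations here are over the pair $(\sigma,x)$. Let $f:\{-1,1\}^N\to\R$ and $\bar f(x):=\E[f(\sigma)\mid x]$. Differentiating gives $\nabla\bar f=J^{1/2}w$, where $w_i=\Cov(f,\sigma_i\mid x)$. Given $x$, the spins are independent with variances at most $1$, so Bessel's inequality gives $|w|^2\leq\Var(f\mid x)$. Using $\|J\|\leq2$ and the gap of $\nu$,
\[
\Var(f)=\E\Var(f\mid x)+\Var_\nu(\bar f)\leq(1+2/\lambda)\E\Var(f\mid x).
\]
Let $\sigma_{-i}$ denote all spins except the $i$-th. The Efron--Stein inequality for the conditional product measure, followed by the law of total variance, gives
\[
\E\Var(f\mid x)\leq\sum_i\E\Var(f\mid x,\sigma_{-i})\leq\sum_i\E\Var(f\mid\sigma_{-i}).
\]
The last sum is $N$ times the Dirichlet form of Glauber dynamics at $f$, which proves the bound on the relaxation time. For $f(\sigma)=\langle z,\sigma\rangle$ the same sum is at most $|z|^2$, which proves the covariance bound.
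\end{proof}

\end{document}
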